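\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{splittertheorem}{The Splitter Theorem}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A short proof of Kapadia's theorem\\ on modular 4-point lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapadia proved that a $3$-connected matroid with a modular $4$-point line is ternary or quaternary, unless it has an $F_7$-minor and also an $F_7^-$- or $(F_7^-)^*$-minor. We give a short proof, based on the fact that $K_5$ has no proper edge-colouring with four colours.
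\end{abstract}

\section{Introduction}

A flat $L$ of a matroid is \defn{modular} if
\[ r(L) + r(F) = r(L \cup F) + r(L \cap F) \]
for all flats $F$. In particular, a modular line meets every hyperplane, and this is the only consequence of modularity that we need.

A single modular flat can decide questions of representability. It follows from work of Seymour \cite{Seymour:nonbinary} that a $3$-connected matroid is binary as soon as it contains a modular $3$-point line; the deduction can be found in \cite[Theorem~6.3]{GGW}. Geelen and Kapadia \cite{GeelenKapadia} found an analogue for modular planes in vertically $4$-connected matroids. Our purpose is to give a short proof of the following theorem, in which $F_7$ and $F_7^-$ are the Fano and non-Fano matroids.

\begin{theorem}[Kapadia, \cite{Kapadia}] \label{thm:main}
Let $M$ be a $3$-connected matroid in which some $4$-point line is modular. Then at least one of the following holds:
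\begin{enumerate}[(i)]
 \item $M$ is ternary;
 \item $M$ is quaternary;
 \item $F_7$ is a minor of $M$, and so is one of $F_7^-$ and $(F_7^-)^*$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one, and we keep its plan. Known excluded-minor theorems reduce the problem to a few small minors $N$, and each of these is studied in a minor of $M$ that consists of $N$ and the modular line $L$. The statements of Lemmas~\ref{lem:dualfano}, \ref{lem:U26}, \ref{lem:U46} and~\ref{lem:P6} and of Corollary~\ref{cor:fano} are essentially Kapadia's, as is the idea of labelling a set by the element of $L$ that it spans. Most of the length of \cite{Kapadia} lies in the analysis of $U_{2,5}$, $U_{2,6}$, $U_{4,6}$ and $P_6$, each in several possible ranks.

Two changes remove most of that analysis. First, where Kapadia keeps the small minor $3$-connected, we ask that the elements of $N$ form a spanning set without coloops. This condition survives contraction, so the six-element minors inherit their structure from the five-element ones. Second, we read the labels as an edge-colouring of a complete graph. This shows that $U_{2,5}$ and $U_{3,5}$ can only occur in rank three, and only by way of a Fano plane.

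We use the Splitter Theorem and the two excluded-minor theorems stated in Section~\ref{sec:excluded}. All three are also used in \cite{Kapadia}, and no result of that paper is assumed. Our terminology is that of Oxley \cite{Oxley}, and we abbreviate $X \cup \{e\}$ and $X \setminus \{e\}$ to $X + e$ and $X - e$.

\section{Extending the dual Fano matroid}

In this section we deal with $F_7^*$, for which the modular line is not needed. We use the following form of a theorem of Seymour \cite{Seymour:decomposition} (see \cite[Chapter~12]{Oxley}).

\begin{splittertheorem}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. If $|E(N)| \geq 4$ and $N$ is neither a wheel nor a whirl, then there is a sequence of $3$-connected matroids, starting with $M$ and ending with a copy of $N$, in which each term after the first is obtained from the previous one by deleting or contracting one element.
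\end{splittertheorem}

\begin{lemma} \label{lem:dualfano}
A $3$-connected matroid with $F_7^*$ as a proper minor has a $U_{2,5}$-, $U_{3,5}$- or $F_7$-minor.
\end{lemma}

\begin{proof}
By the Splitter Theorem, it suffices to consider a $3$-connected matroid $M$ in which $M / e$ or $M \del e$ is $F_7^*$. If $M / e = F_7^*$, we argue as in \cite{Kapadia}. Any two lines of $F_7$ meet, so at most one of them spans $e$ in $M^*$. Thus $M^* / e$ has at least five points, and $M$ has a $U_{3,5}$-minor.

Now let $M \del e = F_7^*$. The planes of $F_7^*$ are the lines of $F_7$, which we call \defn{small} planes, and their complements, which we call \defn{large}. A plane is \defn{marked} if it spans $e$ in $M$. For each $t \in E(F_7)$ we have $F_7^* / t \cong M(K_4)$; the small and large planes through $t$ give its $2$-point and $3$-point lines, respectively. If all three small planes through $t$ are marked, then $M / t \cong F_7$. If no large plane and at most one small plane through $t$ is marked, then $M / \{t, e\}$ has at least five points, giving a $U_{2,5}$-minor. So we may assume the following.

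\begin{claim} \label{clm:marked}
Each element of $F_7$ is in a marked large plane or in two marked small planes, and no element is in three marked small planes.
\end{claim}

Some large plane $H$ is marked, since otherwise the number of marked small planes would be $14/3$. By (\ref{clm:marked}), an element outside $H$ is in a marked plane other than $E(F_7) \setminus H$. Such a plane meets $H$ in two elements, $a$ and $b$, and so $e \in \cl(\{a,b\})$.

Let $t$ be the third element of the small plane containing $a$ and $b$, and let $\{t,c,d\}$ and $\{t,f,g\}$ be the other small planes through $t$. A marked plane containing one of $a$ and $b$ contains both, while each large plane through $t$ contains exactly one of them. By (\ref{clm:marked}) we may therefore assume that $\{t,c,d\}$ is marked. So is $\{a,b,c,d\}$, and hence $e \in \cl(\{c,d\})$. Now $\{c,d,f,g\}$ and $\{a,b,f,g\}$ are both marked, so $e \in \cl(\{f,g\})$. Thus all three small planes through $t$ are marked, contrary to (\ref{clm:marked}).
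\end{proof}

\section{Modelling a minor along a modular line}

For the rest of the paper, $M$ is a $3$-connected matroid and $L$ is a modular $4$-point line of $M$. Since $M$ is simple, $|L| = 4$.

An \defn{$L$-contraction} is a matroid $P = M / C$ that has $M | L$ as a restriction. Adding $C$ to a hyperplane of $P$ gives a hyperplane of $M$, so
\begin{center}
\emph{every hyperplane of $P$ contains an element of $L$.}
\end{center}
An element of $P$ is \defn{on} $L$ if it belongs to $\cl_P(L)$, and is \defn{off} $L$ otherwise. A non-loop element on $L$ lies in a hyperplane not containing $L$, so it is equal or parallel to an element of $L$. If $a$ is off $L$, then $P / a$ is again an $L$-contraction. A set $A$ is \defn{skew} to $L$ if $r_P(A \cup L) = r_P(A) + 2$.

A \defn{model} of a matroid $N$ is a triple $(P, X, Z)$ in which $P$ is an $L$-contraction, $Z$ is an independent subset of $L$, and $X \subseteq E(P) \setminus Z$ is a spanning set of $P$ with
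\[ (P / Z) | X \cong N. \]
We identify $N$ with $(P/Z)|X$. The \defn{rank} of the model is $r(P) = r(N) + |Z|$. Its \defn{coloops} are those of $P | X$, and it is \defn{tight} if it has none. Three properties follow directly from the definitions.
\begin{enumerate}[(M1)]
 \item Suppose that $N$ is simple. If $|Z| = 1$, then at most one element of $X$ is on $L$. If $|Z| = 2$, then none is, and every pair in $X$ is skew to $L$.
 \item If the model is tight and $a \in X$ is off $L$, then $(P / a, X - a, Z)$ is a tight model of $N / a$.
 \item Suppose that $N$ has no coloops. If $f$ is a coloop of the model, then $\cl_P(X - f)$ is a hyperplane that does not contain $Z$. In particular, the model is tight when $Z = \emptyset$.
\end{enumerate}

The next lemma takes the place of \cite[Lemma~3.1]{Kapadia}. Its proof is in the spirit of Seymour's use of the Splitter Theorem to keep prescribed elements in a minor \cite{Seymour:minors}. Costalonga and Zhou \cite{CostalongaZhou} have related results on keeping a triangle.

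\begin{lemma} \label{lem:model}
Let $N$ be a $3$-connected minor of $M$ that has at least four elements and is neither a wheel nor a whirl. Then $N$ has a tight model.
\end{lemma}

\begin{proof}
The triple $(M, E(M), \emptyset)$ is a tight model of $M$. By induction along the sequence in the Splitter Theorem, it suffices to prove the following: if $N_1$ has a tight model, $N$ is $N_1 \del e$ or $N_1 / e$, and both $N_1$ and $N$ are simple and cosimple, then $N$ has a tight model.

\begin{claim} \label{clm:nocolooponL}
$N$ has a model with no coloop on $L$.
\end{claim}

Let $(P, X + e, Z_1)$ be a tight model of $N_1$, where $e \notin X$. If $N = N_1 / e$ and $e$ is off $L$, we are done by (M2). Otherwise $(P, X, Z)$ is a model of $N$, where $Z = Z_1$ if $e$ is deleted, and $Z$ consists of $Z_1$ and the element of $L$ equal or parallel to $e$ if $e$ is contracted.

Suppose that this model has a coloop $f$ on $L$. Then $\{e, f\}$ is a series pair of $P | (X + e)$, so $Z_1 \neq \emptyset$ because $N_1$ is cosimple. By (M1), $Z_1$ is a singleton $\{z\}$, and $f$ is the only element of $X + e$ on $L$. In particular, $e$ was deleted and $Z = \{z\}$. The hyperplane $H = \cl_P(X - f)$ avoids $e$ and, by (M3), it avoids $z$. It contains some $u \in L$. Let $X' = X - f + u$. As $f$ and $u$ are parallel in $P / z$ and $X' \subseteq H$, we have
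\[ N \cong (P / z) | X' = P | X' = (P / e) | X'. \]
So $(P / e, X', \emptyset)$ is a model of $N$, and it is tight by (M3). This proves (\ref{clm:nocolooponL}).

\medskip

Among the models of $N$ with no coloop on $L$, choose $(P, X, Z)$ with $|Z|$ minimum. Suppose that it has a coloop $f$. The hyperplane $H = \cl_P(X - f)$ contains some $u \in L$ and avoids some $z \in Z$. If $|Z| = 2$, we may replace $Z$ by $\{u, z\}$, which has the same closure. Now $f$ and $z$ are the only elements of $X \cup Z$ outside $H$, so they are a series pair of $P | (X \cup Z)$. Exchanging them is an automorphism of this restriction, and $f$ is off $L$, so
\[ (P / f,\; X - f + z,\; Z - z) \]
is a model of $N$. If $Z - z$ is empty, this model is tight. Otherwise, by (M1), $z$ is the only element of $X - f + z$ on $L$, and $z$ is not a coloop because $X - f$ spans $P / f$. Either way, the choice of $Z$ is contradicted.
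\end{proof}

\section{Colourings and the Fano matroid}

In this section we describe the tight models of $U_{2,5}$ and $U_{3,5}$. Recall that an edge-colouring is \defn{proper} if adjacent edges have different colours. Each colour class is then a matching, so a proper colouring of $K_5$ needs five colours.

\begin{lemma} \label{lem:colouring}
Suppose that an edge-colouring of a complete graph uses two or three colours, and that no triangle has exactly two colours. Then the colouring is proper.
\end{lemma}

\begin{proof}
If not, there is a monochromatic triangle. Extend it to a maximal monochromatic clique $K$, and take a vertex $d$ outside $K$. No edge from $d$ to $K$ has the colour of $K$, for otherwise they all would. Consequently no two of these edges have the same colour, and at least four colours are used.
\end{proof}

Let $P$ be an $L$-contraction of rank three, and let $Y$ be a set of pairwise non-parallel elements off $L$. Each pair in $Y$ spans exactly one element of $L$, which we call its \defn{colour}. This is an edge-colouring of the complete graph on $Y$. If two edges of a triangle have the same colour, then its vertices are collinear and the third edge has that colour too. In particular, the colouring is proper when no three elements of $Y$ are collinear.

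\begin{lemma} \label{lem:plane}
Let $(P, X, Z)$ be a tight model of $N \in \{U_{2,5}, U_{2,6}, U_{3,5}\}$ with $r(P) \leq 3$. Then $r(P) = 3$, $|X| = 5$, and exactly one element of $X$ is on $L$. The other four, together with three elements of $L$, form an $F_7$-restriction of $P$.
\end{lemma}

\begin{proof}
An $L$-contraction of rank two has only four points, so $r(P) = 3$. Let $Y$ be the set of elements of $X$ that are off $L$, with its pairs coloured as above.

Suppose that $N = U_{3,5}$, so $Z = \emptyset$. No three elements of $X$ are collinear. Thus $|Y| \geq 3$, the colouring is proper, and the points of $L$ occupied by $X \setminus Y$ do not occur as colours. As $K_5$ needs five colours, $Y \neq X$. As $K_3$ needs three, $|X \setminus Y| = 1$ and exactly three colours occur.

Otherwise $Z$ is a singleton $\{x\}$, and $x$ is not a colour because $N$ is simple. By (M1), $|X \setminus Y| \leq 1$, so tightness implies that $Y$ spans $P$. Hence more than one colour occurs, and the colouring is proper by Lemma~\ref{lem:colouring}. It follows that $|Y| = 4$ and $|X| = 5$.

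In both cases we have a proper colouring of $K_4$ with three colours. Disjoint edges then have the same colour, so $Y$ and the three colours form a copy of $F_7$.
\end{proof}

\begin{lemma} \label{lem:rankthree}
Every tight model of $U_{2,5}$ or $U_{3,5}$ has rank three.
\end{lemma}

\begin{proof}
Let $(P, X, Z)$ be a counterexample, modelling $N$, with $X = \{a,b,c,d,e\}$. By Lemma~\ref{lem:plane} and tightness, $r(P) = 4$ and $X$ is a circuit of $P$. Note that $Z \neq \emptyset$. Each triple in $X$ spans $N$, so the plane that it spans in $P$ does not contain $Z$. This plane therefore contains exactly one element of $L$, which we assign as a colour to the \emph{complementary} pair. We have coloured the edges of $K_5$ with at most four colours, and it remains to show that the colouring is proper.

If $ab$ and $ac$ both have colour $u$, then
\[ u \in \cl_P(\{c,d,e\}) \cap \cl_P(\{b,d,e\}) = \cl_P(\{d,e\}), \]
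so $bc$ has colour $u$ as well. When $|Z| = 2$ this cannot happen, since $\{d,e\}$ is skew to $L$ by (M1). When $Z = \{x\}$, the colour $x$ is not used. At least two colours are used, because the four planes spanned by triples in a basis have no common point. So Lemma~\ref{lem:colouring} applies.
\end{proof}

Combining Lemmas~\ref{lem:model}, \ref{lem:plane} and~\ref{lem:rankthree} gives the following.

\begin{corollary} \label{cor:fano}
If $M$ has a $U_{2,5}$- or $U_{3,5}$-minor, then it has an $F_7$-minor.
\end{corollary}

\section{The excluded minors} \label{sec:excluded}

We now state the two theorems that reduce representability to small minors, and treat the minors that remain.

\begin{theorem}[Bixby, \cite{Bixby}; Seymour, \cite{Seymour:ternary}] \label{thm:ternary}
A matroid is ternary if and only if none of $U_{2,5}$, $U_{3,5}$, $F_7$ and $F_7^*$ is a minor of it.
\end{theorem}

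\begin{theorem}[Geelen, Oxley, Vertigan, Whittle, \cite{GOVW}] \label{thm:quaternary}
A $3$-connected matroid with no $U_{2,6}$-, $U_{4,6}$-, $P_6$-, $F_7^-$- or $(F_7^-)^*$-minor is quaternary, or is isomorphic to $P_8''$ or to a minor of $S(5,6,12)$.
\end{theorem}

Here $P_6$ is the simple rank-$3$ matroid on six elements that has just one triangle. About the last two matroids we need only know that $P_8''$ has no $4$-point line and that $S(5,6,12)$ is ternary; see \cite{Oxley}.

We begin with two observations in rank four. The \defn{faces} of a basis are the four planes spanned by its triples.

\begin{lemma} \label{lem:faces}
Let $B$ be a basis of an $L$-contraction of rank four. If every pair in $B$ is skew to $L$, then every element of $L$ lies in a face of $B$.
\end{lemma}

\begin{proof}
Each of the four faces contains an element of $L$. Two faces meet in a line skew to $L$, so these four elements are distinct.
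\end{proof}

\begin{lemma} \label{lem:partner}
Let $(P, X, Z)$ be a tight model of $N \in \{U_{4,6}, P_6\}$, and let $c \in X$ be off $L$ and in no triangle of $N$. Then
\begin{enumerate}[(i)]
 \item $r(P) = 4$, and the plane $\cl_P(L + c)$ contains exactly one other element $c'$ of $X$;
 \item $Y = X \setminus \{c, c'\}$ is a circuit of $P / c$; and
 \item if $Y$ is the union of two pairs, neither of which is skew to $L$ in $P$, then $Y$ is a circuit of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M2), $(P / c, X - c, Z)$ is a tight model of $U_{3,5}$ or $U_{2,5}$. Lemmas~\ref{lem:plane} and~\ref{lem:rankthree} give (i), and show that $Y$ and three elements of $L$ form a copy of $F_7$ in $P / c$. This gives (ii).

For (iii), let the pairs be $\{a, a'\}$ and $\{b, b'\}$. They have the same colour $w$ in $P / c$. So $a$, $a'$ and $w$ all lie in both $\cl_P(\{a, a', c\})$ and $\cl_P(L + a)$. These planes are distinct, as the second avoids $c$, and so $w \in \cl_P(\{a, a'\})$. Likewise $w \in \cl_P(\{b, b'\})$. Hence $Y \subseteq \cl_P(\{a, b, w\})$. Thus $Y$ is dependent in $P$, and its proper subsets are independent by (ii).
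\end{proof}

\begin{lemma} \label{lem:U26}
$M$ has no $U_{2,6}$-minor.
\end{lemma}

\begin{proof}
Otherwise $U_{2,6}$ has a tight model $(P, X, Z)$, by Lemma~\ref{lem:model}. By Lemma~\ref{lem:plane}, $r(P) = 4$ and $|Z| = 2$, so every pair in $X$ is skew to $L$. For each $f \in X$, the model $(P, X - f, Z)$ of $U_{2,5}$ has a coloop, by Lemma~\ref{lem:rankthree}. So every element of $P | X$ is in a series pair.

Let $\{a, b\}$ be a series pair. The plane $H = \cl_P(X \setminus \{a, b\})$ contains some $u \in L$. Extend $\{a, b\}$ to a basis contained in $X$. By Lemma~\ref{lem:faces}, $u$ lies in a face $H'$ of this basis, and $H' \neq H$ since $H'$ contains $a$ or $b$. No pair in $X$ spans $u$, so $H \cap H'$ contains at most one element of $X$. Therefore $H' \cap X$ consists of $a$, $b$ and one more element, and $X \setminus H'$ is a triad of $P | X$. The elements of this triad lie in three different series classes, each of which must also meet $H' \cap X$. This is impossible, since $a$ and $b$ are in the same class.
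\end{proof}

\begin{lemma} \label{lem:U46}
$M$ has no $U_{4,6}$-minor.
\end{lemma}

\begin{proof}
Otherwise $U_{4,6}$ has a tight model $(P, X, Z)$. Some element of $X$ is off $L$, so $r(P) = 4$ by Lemma~\ref{lem:partner}, and $P | X \cong U_{4,6}$. If some $g \in X$ is equal or parallel to $y \in L$, then $(P, X - g, \{y\})$ is a tight model of $U_{3,5}$ of rank four, contrary to Lemma~\ref{lem:rankthree}. So all of $X$ is off $L$. By Lemma~\ref{lem:partner}(i), the planes through $L$ divide $X$ into three pairs. By Lemma~\ref{lem:partner}(iii), two of these pairs form a $4$-element circuit of $U_{4,6}$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:P6}
If $M$ has a $P_6$-minor, then it has an $F_7^-$-minor.
\end{lemma}

\begin{proof}
Let $(P, X, Z)$ be a tight model of $N = P_6$, and let $T$ be the triangle of $N$. The triple $X \setminus T$ is independent, so it has an element $c$ off $L$. By Lemma~\ref{lem:partner}, $r(P) = 4$, so $Z$ is a singleton $\{x\}$. Let $c'$ and $Y$ be as in that lemma, and choose $a \in Y \setminus T$. Then $a$ is also off $L$, and the plane $\cl_P(L + a)$ contains exactly one other element $a'$ of $X$. Note that each plane through $L$ contains $x$, and so meets $X$ in a flat of $N$ of rank at most two.

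\begin{claim} \label{clm:threepairs}
The planes through $L$ divide $X$ into three pairs.
\end{claim}

Let $W = X \setminus \{a, a', c, c'\}$, the set of elements of $X$ in neither $\cl_P(L + a)$ nor $\cl_P(L + c)$. For distinct $b, b' \in W$, the set $\{a, b, b', c\}$ is a basis of $P$ by Lemma~\ref{lem:partner}(ii). Each triple in this basis contains $a$ or $c$, so it is independent in $N$; hence no face contains $x$. By Lemma~\ref{lem:faces}, some pair in the basis is not skew to $L$, and this can only be $\{b, b'\}$. Thus $W$ lies in a single plane through $L$.

If $a' = c'$, then this element is on $L$ and $|W| = 3$, so $W + a'$ is a set of four collinear elements of $P_6$. Hence $a' \neq c'$. Neither $a'$ nor $c'$ is then on $L$, and the required pairs are $\{a, a'\}$, $\{c, c'\}$ and $W$. This proves (\ref{clm:threepairs}).

\medskip

Each of the three pairs is a line of $N$, so $T$ contains exactly one element of each. Hence $T = \{c', p, q\}$ for some $p, q \in Y$. By Lemma~\ref{lem:partner}(iii), $Y$ is a circuit of $P$. It does not span $c'$, for then $c$ would be a coloop of the model. So $P / c'$ is an $L$-contraction of rank three in which $Y$ is a circuit, and the elements of $Y$ are off $L$ in it.

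Consider the colouring of the pairs in $Y$ in $P / c'$. It is proper, and a pair has colour $x$ exactly when it forms a triangle of $N$ with $c'$. So $pq$ is the only edge of colour $x$. The edge disjoint from $pq$ has some colour $u$, and the remaining four edges form a cycle that is coloured alternately with the last two elements of $L$. Therefore $Y \cup (L - x)$ has all the lines of a Fano plane except $\{p, q, u\}$, and is a copy of $F_7^-$.
\end{proof}

We are now ready to prove Theorem~\ref{thm:main}.

\begin{maintheorem}
Let $M$ be a $3$-connected matroid in which some $4$-point line is modular. Then at least one of the following holds:
\begin{enumerate}[(i)]
 \item $M$ is ternary;
 \item $M$ is quaternary;
 \item $F_7$ is a minor of $M$, and so is one of $F_7^-$ and $(F_7^-)^*$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Having a $4$-point line, $M$ is isomorphic to neither $F_7^*$ nor $P_8''$.

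Suppose that $M$ has no $F_7$-minor. Corollary~\ref{cor:fano} excludes $U_{2,5}$ and $U_{3,5}$ as minors, and then Lemma~\ref{lem:dualfano} excludes $F_7^*$. So $M$ is ternary by Theorem~\ref{thm:ternary}.

Suppose instead that $M$ has no $F_7^-$- or $(F_7^-)^*$-minor. Lemmas~\ref{lem:U26}, \ref{lem:U46} and~\ref{lem:P6} exclude $U_{2,6}$, $U_{4,6}$ and $P_6$. By Theorem~\ref{thm:quaternary}, $M$ is quaternary or is isomorphic to a minor of the ternary matroid $S(5,6,12)$.

In the remaining case, (iii) holds.
\end{proof}

Kapadia \cite{Kapadia} asks whether $(F_7^-)^*$ can be omitted from outcome (iii). Lemma~\ref{lem:model} reduces this to a question about the tight models of $(F_7^-)^*$, which we leave open.

\end{document}
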